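\documentclass[12pt,reqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\slope}{slope}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{An integer criterion for foliations\\ transverse to a pseudo-Anosov flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zung showed that a transitive pseudo-Anosov flow admits a transverse foliation exactly when two systems of inequalities over $\Homeo_+([0,1])$, read off from a veering triangulation, are feasible. We show that the homeomorphisms can be replaced by integers. Each system is feasible if and only if one of an explicit finite list of integer linear programs is, and the number of unknowns is linear in the number of tetrahedra. It follows that the existence problem for transverse foliations is in NP, and that the interval of Fried surgeries on an orbit which admit a transverse foliation can be computed exactly. The main step is a normal form for solutions, which also yields a Milnor--Wood type inequality for extremal boundary slopes.
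\end{abstract}

\section{Introduction}

A taut foliation of a hyperbolic 3-manifold is expected to be transverse, or almost transverse, to a pseudo-Anosov flow. It is therefore natural to fix the flow and look for the foliations, a problem that goes back to Thurston \cite[Section 8]{Th}. For a Seifert fibration the answer is a finite arithmetic test, whose first case is the Milnor--Wood inequality \cite{Mi,Wo}. This paper gives a finite arithmetic test for pseudo-Anosov flows.

\begin{question}
How hard is it to decide whether a transitive pseudo-Anosov flow has a transverse foliation? Exactly which of its Fried surgeries have one?
\end{question}

Let $\varphi$ be a transitive pseudo-Anosov flow on a closed oriented 3-manifold $M$, with 1-prong singularities allowed. After drilling out suitable closed orbits $\gamma_1,\dots,\gamma_k$, the flow is encoded by the Agol--Gu\'eritaud veering triangulation $\tau$ of the complement \cite{Ag,LMT}. Let $n$ be its number of tetrahedra. We measure slopes on each cusp so that the degeneracy slope is $\infty$, and write $\mu_i\in\Q$ for the slope of the meridian of $\gamma_i$. Changing $\mu=(\mu_1,\dots,\mu_k)$ while keeping $\tau$ amounts to Fried surgery.

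In \cite{Z}, Zung introduced the \emph{holonomy problem}. A choice of one interval homeomorphism for each edge of $\tau$ determines a foliation of each cusp torus. The choice is a \emph{positive solution} if the $i$th of these foliations has finite slope greater than $\mu_i$ for every $i$, and a \emph{negative solution} if every slope is finite and less than $\mu_i$. Using the theorems of Eliashberg--Thurston \cite{ET} and Massoni \cite{Ma}, he proved the following.

\begin{thm}[Zung \cite{Z}]\label{thm:zung}
If $M\not\cong S^1\times S^2$, then $\varphi$ has a transverse foliation if and only if the holonomy problem has both a positive and a negative solution.
\end{thm}

We have added the hypothesis on $M$ because the Eliashberg--Thurston theorem excludes the foliation by spheres. It only affects flows with 1-prongs. \emph{All statements below about foliations of closed manifolds exclude $S^1\times S^2$.}

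The unknowns in Theorem~\ref{thm:zung} range over an infinite dimensional space. One can search for piecewise linear solutions, as in \cite{Z}, but the theorem does not say when an unsuccessful search may stop. Our main result reduces the problem to integer linear programming.

\begin{mainthm}\label{thm:A}
From $\tau$ alone one can list $2^{O(n)}$ \emph{templates}. Each template provides $O(n)$ linear equations in $O(n)$ positive integer unknowns $x$, a pair of affine functions $p_i(x),q_i(x)$ for each cusp, and two sets of cusps $I^+,I^-$. All coefficients are integers of size $O(n)$. There is a positive solution to the holonomy problem if and only if the equations of some template have a solution with
\begin{equation}\label{eq:program}
q_i(x)=1\quad(i\in I^+),\qquad\qquad q_i(x)\ge1,\quad p_i(x)>\mu_i\,q_i(x)\quad(i\notin I^+).
\end{equation}
The same holds for negative solutions, with $I^-$ in place of $I^+$ and $<$ in place of $>$. Thus $\varphi$ has a transverse foliation if and only if one integer program of each kind is feasible.
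\end{mainthm}

\begin{mainthm}\label{thm:B}
Given $\tau$, and $\mu$ written in binary, the problem of deciding whether $\varphi$ has a transverse foliation is in \textup{NP}. It can be solved deterministically in time $n^{O(n)}$ times a polynomial in the size of the input.
\end{mainthm}

Both results come from a normal form. We show that a solution can be recorded by one word in three letters for each face of $\tau$. A cut-and-paste move then shortens the words while improving the slopes. When it can no longer be applied, the words break into a total of at most $50n$ periodic pieces $abcabc\cdots$, and the lengths of these pieces are the unknowns of Theorem~\ref{thm:A}. Theorem~\ref{thm:zung} is used only to pass between solutions and foliations of $M$.

\subsection{Surgery intervals and a Milnor--Wood inequality}

The templates do not depend on $\mu$, so they describe all Fried surgeries at once. Ladderpoles, which appear in the next statement, are recalled in Section~\ref{sec:track}.

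\begin{mainthm}\label{thm:C}
Fix the meridians on all cusps but one. The slopes on the remaining cusp for which there is a transverse foliation are the rationals in an open interval $(a,b)$, possibly empty, and there is an algorithm that computes $a,b\in\Q\cup\{\pm\infty\}$.

If $\tau$ has only one cusp, then $b=+\infty$ if and only if some upward ladderpole contains at most one end of each edge of $\tau$. Likewise $a=-\infty$ if and only if some downward ladderpole does.
\end{mainthm}

Zung proved that the interval is bounded when there is one cusp with a single ladderpole of each kind \cite[Section 5]{Z}. The second half of Theorem~\ref{thm:C} turns his obstruction into a characterization.

The normal form also limits which slopes can be extremal. Let $\cS\subset\R^k$ be the set of finite boundary multislopes obtained from all choices of homeomorphisms, ordered coordinatewise. For a relative 2-cycle $y=\sum y_t\,t$ in the faces of $\tau$, put $\|y\|=\sum|y_t|$ and let $\partial_iy$ be its boundary on the $i$th cusp. If $y$ is a surface $S$ carried by $\tau^{(2)}$, then $\|y\|=2|\chi(S)|$.

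\begin{mainthm}\label{thm:D}
Let $s$ be a rational multislope which is maximal or minimal in $\cS$. Let $\beta_i$ be the primitive class of slope $s_i$, oriented to cross the degeneracy slope positively. Then every relative 2-cycle $y$ satisfies
\[
\Big|\sum_i\beta_i\cdot\partial_iy\Big|\le\tfrac32\|y\|.
\]
If $\tau$ has one cusp, the same inequality holds for each finite endpoint of the interval in Theorem~\ref{thm:C}.
\end{mainthm}

For example, let $K\subset S^3$ be a hyperbolic fibered knot of genus $g$ whose monodromy has no interior singularities. Then $\tau$ has one cusp and carries the fiber. In the usual surgery coordinates, an endpoint of the interval is therefore either the degeneracy slope or a fraction $P/Q$ with $|P|\le 6g-3$. For the genus two knot $10_{145}$, it is shown in \cite{Z} that one endpoint lies in $[3,5]$, and Theorem~\ref{thm:D} leaves only the values $3,\frac72,4,\frac92,5$. We have not implemented the algorithm, and do not decide among these here.

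\subsection{Earlier work and analogies}

The closest work is that of Massoni and Zung \cite{MZ}. They study the set of boundary multislopes of foliations transverse to a nonwandering flow, which they call its ziggurat. Using contact geometry, they prove that it is box-convex, that irrational slopes are unstable, and that its corners accumulate only in special places. They also show that, planar fibrations aside, its interior rational points are exactly the multislopes realized by foliations that extend over the Dehn filling. So the qualitative part of Theorem~\ref{thm:C}, an interval with rational ends, is in line with \cite{Z,MZ}. The pseudo-Anosov ziggurats shown in \cite{MZ} are experimental approximations. To our knowledge, the exact description in Theorem~\ref{thm:A}, the complexity bounds, and the inequality in Theorem~\ref{thm:D} are new. Agol and Li \cite{AL} gave an algorithm for a different question, the existence of a Reebless foliation with no flow prescribed.

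Several ideas used here have models elsewhere. Recording an extremal system of homeomorphisms by the interleaving of its periodic orbits is the method of Calegari and Walker \cite{CW}. Our shortening move is a combinatorial analogue of thickening a solid torus along a bypass \cite{Ho,EH}. The passage from minimal configurations to weights satisfying linear equations follows normal surface theory, as used by Hass, Lagarias and Pippenger for complexity bounds \cite{HLP} and by Colin, Giroux and Honda for tight contact structures \cite{CGH}.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the holonomy problem and defines word solutions. Section~\ref{sec:words} shows that word solutions detect all slopes, and Section~\ref{sec:short} puts them in normal form. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:integers}, and Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:extremal}. Section~\ref{sec:questions} lists some open problems.

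\section{Preliminaries}\label{sec:prelim}

\subsection{The boundary train track}\label{sec:track}

The triangulation $\tau$ has $n$ edges and $2n$ cooriented faces. Each face, viewed as a triangle before gluing, has three \emph{sides} and three \emph{corners}. The sides glued to an edge $e$ form a left and a right \emph{fan}, of sizes $n_e$ and $m_e$. Each fan is ordered from bottom to top by the coorientation.

The cusp tori $T_1,\dots,T_k$ carry a cooriented train track $L$. Its branches are the $6n$ corners and its switches are the ends of edges. Orient $L$ so that its direction, followed by its coorientation, is a positive basis. Each corner is then entered through one adjacent side and exited through the other, and each side is the exit of one corner and the entrance of another. Name the ends $e^\pm$ of $e$ so that $L$ runs from the left fan to the right fan at $e^+$, and from right to left at $e^-$.

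We use the following standard consequences of the veering condition; see \cite{FG} and \cite[Section 5]{Z}.
\begin{itemize}
\item[(L1)] The switches on $T_i$ lie on disjoint essential loops carried by $L$, the \emph{ladderpoles}. These are alternately \emph{upward}, with class $\delta_i$, and \emph{downward}, with class $-\delta_i$. Here $\delta_i$ is the degeneracy slope. The annuli between them are the \emph{ladders}. The other branches, the \emph{rungs}, cross the ladders, all in the direction having positive intersection number with $\delta_i$.
\item[(L2)] Every switch has at least one incoming and one outgoing rung, so $n_e,m_e\ge2$. An upward ladderpole is the lowest incoming and the highest outgoing branch at each of its switches. A downward ladderpole is the highest incoming and the lowest outgoing branch.
\item[(L3)] The two ends of an edge lie on ladderpoles of the same kind.
\end{itemize}

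Choose one rung in each ladder of $T_i$ and join these along the ladderpoles, using less than a full turn on each. This gives a loop $\nu_i$ with $\nu_i\cdot\delta_i=1$. Write classes in $H_1(T_i)$ as $c=q(c)\nu_i+p(c)\delta_i$, and set $\slope(c)=p(c)/q(c)$. Since $q(c)=c\cdot\delta_i$ and $p(c)=\nu_i\cdot c$, both are linear functions of the branch weights with coefficients of absolute value at most $2$, computable in polynomial time.

By (L1), a simple closed curve carried by $L$ has $q\ge0$, with equality only for a ladderpole. Hence if an embedded carried multicurve on $T_i$ has $q\ge1$, its components are parallel and each has $q\ge1$. In particular, it is connected if $q=1$.

\subsection{The holonomy problem}

A \emph{candidate solution} $f$ consists of increasing homeomorphisms $f_e\colon[0,n_e]\to[0,m_e]$, one for each edge. We call a pair $(x,f_e(x))$ an \emph{arc} of $f$ at $e$, and $x$ its \emph{position}. Give each face an interval $[0,1)$ of \emph{heights}, and let the $j$th side of a fan occupy $[j-1,j)$. A \emph{site} is a face together with a height.

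There is a bijection of the set of pairs (corner, height): leave the corner through its exit side, and cross the switch by $f_e$ at $e^+$ or by $f_e^{-1}$ at $e^-$. Its \emph{orbits} trace out the leaves of the foliation that $f$ induces on $T_i$. This foliation is obtained by thickening the branches to bands, gluing the bands at the switches, and collapsing the complementary bigons. An arc can be crossed in two directions, once at each end of $e$.

We say that $f$ has \emph{finite slope} on $T_i$ if this foliation has no closed leaf parallel to $\delta_i$. In that case the core of a ladder is a cross section, and the slope is the translation number of the first return map. We use these elementary facts about circle homeomorphisms:
\begin{itemize}
\item Having finite slope is an open condition on $f$ in the uniform topology, and the slope is continuous.
\item A finite slope is rational if and only if there is a periodic orbit. Every periodic orbit then has that slope.
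\item If the slope is irrational, every forward orbit has uncountably many accumulation points.
\end{itemize}
The set $\cS$ consists of the multislopes of candidate solutions with finite slope on every cusp. A positive solution exists if and only if some $s\in\cS$ has $s_i>\mu_i$ for all $i$.

\subsection{Word solutions}

Assign to each face $t$ a finite word $w_t$, possibly empty, in its three corners. Consider a side of $t$ glued to an edge $e$. The \emph{projection} of $w_t$ to this side is obtained by erasing the opposite corner, and writing $+$ or $-$ for the other two corners according as they lie at $e^+$ or $e^-$. Concatenating projections from bottom to top gives one word for each fan of $e$. We call $w=(w_t)$ a \emph{word solution} if, for every edge $e$, the two fans give the same word $W_e$.

A \emph{letter} of $w$ is an occurrence of a corner in some $w_t$. Each entry of $W_e$ joins a letter in the left fan to a letter in the right fan, and we again call it an \emph{arc}. Each letter lies on one incoming and one outgoing arc. Following the arcs gives an embedded multicurve $c_i=c_i(w)$ on each $T_i$, carried by $L$, whose branch weights are the letter counts.

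\begin{lem}\label{lem:realize}
If $w$ is a word solution with $q(c_i)\ge1$ for all $i$, then $(\slope(c_i))_i\in\cS$.
\end{lem}

\begin{proof}
Place the letters of each $w_t$ at increasing heights in $(0,1)$. The two fans of $e$ contain the same number of letters of $W_e$, so there is a piecewise linear $f_e$ matching them in order. Matched letters lie at the same end of $e$, so the components of $c_i$ are periodic orbits of $f$. They cross $\delta_i$, so no closed leaf is parallel to $\delta_i$.
\end{proof}

\section{From homeomorphisms to words}\label{sec:words}

In this section we prove an approximate converse to Lemma~\ref{lem:realize}. We first close up an orbit on every cusp, and then separate orbits that visit the same site.

\begin{lem}\label{lem:close}
The rational points of $\cS$ are dense in $\cS$.
\end{lem}

\begin{proof}
Fix $s\in\cS$ and $\varepsilon>0$. We treat the cusps one at a time. Suppose $f$ has finite multislope at distance less than $\varepsilon$ from $s$, and has a periodic orbit on each of $T_1,\dots,T_{i-1}$. Let $K$ be the union of one such orbit from each. Let $\cU$ be the set of candidate solutions which contain all the arcs of $K$ and have finite multislope at distance less than $\varepsilon$ from $s$. This is a nonempty open subset of a closed subset of a completely metrizable space. It suffices to find an element of $\cU$ with a periodic orbit on $T_i$.

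Fix a corner on $T_i$. For $(g,h)\in\cU\times(0,1)$, let $z_0,z_1,\dots$ be the sites visited by the orbit of $g$ starting on this corner at height $h$. Call $(g,h)$ \emph{$N$-generic} if $z_0,\dots,z_N$ are distinct, have nonzero height, and are not sites of $K$. This condition is open, and it is dense for $N=0$.

Suppose $(g,h)$ is $N$-generic. The only arc of $K$ or of the orbit so far that touches $z_N$ is the one by which the orbit arrived, and it touches $z_N$ only on the entrance side. So the arc by which the orbit leaves $z_N$ has not been used, in either direction. By perturbing $g$ near this arc, we can move $z_{N+1}$ off any finite set without disturbing $K$ or $z_0,\dots,z_N$. By induction, $N$-genericity is dense for all $N$. By the Baire category theorem, some $(g,h)$ is $N$-generic for every $N$.

If $g$ has rational slope on $T_i$ we are done. Otherwise there is an edge $e$ at which the positions of the arcs of this orbit have uncountably many accumulation points. Choose an open interval $J\subset(0,n_e)$ that contains infinitely many of these points and no position of an arc of $K$. Take it so short that every modification of $g_e$ supported in $J$ stays in $\cU$. Let $x_1,x_2,\dots$ be the positions in $J$ of the arcs of the orbit at $e$, in order of time. They are distinct by genericity. Give each the sign of the end of $e$ at which it is crossed.

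If every $x_m$ were above all its predecessors or below all of them, the sequence would have at most two accumulation points. So some $x_m$ has earlier terms on both sides. Among $x_m$ and its nearest earlier neighbors on the two sides, two have the same sign. We obtain indices $j<j'$ of the same sign such that no $x_l$ with $j<l<j'$ lies between $x_j$ and $x_{j'}$.

We can therefore modify $g_e$ inside $J$, keeping the arcs at these $x_l$, so that the entrance of the $j'$th arc is joined to the exit of the $j$th. The part of the orbit between these two arcs is now periodic.
\end{proof}

\begin{lem}\label{lem:untie}
For every rational $s\in\cS$ there is a word solution such that each $c_i$ is connected, has $q(c_i)\ge1$, and has slope $s_i$.
\end{lem}

\begin{proof}
Take a candidate solution of multislope $s$ and one periodic orbit on each cusp. We would like to define $w_t$ by listing the visits of these orbits to $t$ in order of height. However, two or three corners of $t$ may be visited at the same site, and these ties must be broken consistently.

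Form a finite graph $G$. Its vertices are the visited sites, and its edges are the arcs that are crossed in both directions. Each vertex has degree at most three. Two corners are both visited at a site exactly when there is an edge of $G$ at their common side.

Orient $G$ so that no vertex of degree three is a source or a sink. To do so, join all vertices of odd degree to one new vertex, and follow an Euler circuit in each component. On each edge of $G$, declare the crossing in the chosen direction to be the lower of the two.

At a site, this orders each pair of visited corners: the one that exits through their common side is lower exactly when the edge of $G$ there points away from the site. Three corners would be ordered cyclically only at a source or a sink. So we get a total order at every site.

Now list the visits to $t$ by height, breaking ties in this way. Both fans of an edge $e$ list the crossings of $e$ in order of position, with ties broken by the same rule. Hence they give the same word.
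\end{proof}

\section{Shortening word solutions}\label{sec:short}

A \emph{repeat} is a pair of consecutive arcs of the same sign in some $W_e$. Both arcs cross the same switch, and we say that the repeat is at that switch. A repeat involves the entrance and exit letters of its two arcs, and it survives any erasure that spares these letters. In particular, erasing or duplicating letters on one cusp does not destroy repeats on another.

\begin{lem}\label{lem:cut}
Let $w$ be a word solution such that $c_i$ is connected, $q(c_i)\ge1$, and there is a repeat at a switch $v$ of $T_i$. Then the letters of $c_i$ can be divided into nonempty sets $A$ and $B$ with the following properties.
\begin{enumerate}
\item For any $j,l\ge0$, replacing each letter of $A$ by its $j$th power and each letter of $B$ by its $l$th power gives a word solution. Its $i$th curve has class $jc'+lc''$, where $c'$ and $c''$ are simple closed curves through $v$ with $c'+c''=c_i$ in homology.
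\item Either $q(c')\ge1$ and $\slope(c')>\slope(c_i)$, or $c'$ is an upward ladderpole and $q(c_i)=1$.
\item Either $q(c'')\ge1$ and $\slope(c'')<\slope(c_i)$, or $c''$ is a downward ladderpole and $q(c_i)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ consist of the letters that $c_i$ meets after leaving the upper arc of the repeat and before entering the lower arc. Let $B$ be the rest. Every other arc of $c_i$ has both its letters in $A$ or both in $B$, so it is replaced by the same power in both fans. At the repeat, the two entrance letters lie in $A,B$, read from bottom to top, and the two exit letters lie in $B,A$. In both fans they are replaced by $j+l$ copies of the same sign. So we obtain a word solution.

The cases $(j,l)=(1,0)$ and $(0,1)$ define $c'$ and $c''$. The class in general is $jc'+lc''$, because it is determined by the letter counts. This proves (1).

On $T_i$, the curves $c'$ and $c''$ are obtained by replacing the two parallel arcs by a crossing, at which $c'$ passes from below to above. They meet nowhere else, so $c''\cdot c'=1$. Hence
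\[
q(c_i)p(c')-p(c_i)q(c')=c_i\cdot c'=1 .
\]
If $q(c')\ge1$, this says that the slope increases. If $q(c')=0$, then $c'$ is a ladderpole, and $q(c_i)=p(c')=1$. This proves (2), and (3) follows in the same way from $c''\cdot c_i=1$.
\end{proof}

When $q(c_i)=1$, exactly one of $c',c''$ has $q=0$, and it is the ladderpole through $v$. By the lemma, it is $c'$ if this ladderpole is upward and $c''$ if it is downward. The upward case needs separate treatment, since $c'$ no longer has finite slope.

Say that $w$ \emph{spirals upward} at the cusp $i$ if $q(c_i)=1$ and there is a repeat on an upward ladderpole of $T_i$. Call $w$ a \emph{positive certificate} if, at each cusp $i$, either $w$ spirals upward, or $q(c_i)\ge1$ and $\slope(c_i)>\mu_i$.

\begin{prop}\label{prop:normal}
The following are equivalent.
\begin{enumerate}
\item The holonomy problem has a positive solution.
\item There is a positive certificate.
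\item There is a positive certificate which has at most $24n$ repeats and spirals upward at every cusp where it has a repeat.
\end{enumerate}
The same holds for negative solutions, with downward ladderpoles and the opposite inequality.
\end{prop}

\begin{proof}
Lemmas~\ref{lem:close} and~\ref{lem:untie} show that (1) implies (2). Conversely, suppose a positive certificate spirals upward at $i$. Lemma~\ref{lem:cut} with $(j,l)=(N+1,1)$ replaces $c_i$ by $c_i+N\delta_i$, whose slope exceeds $\mu_i$ for large $N$. Do this at each such cusp in turn and apply Lemma~\ref{lem:realize}. So (2) implies (1). Clearly (3) implies (2).

It remains to show that a positive certificate $w$ with the fewest letters satisfies (3). Each $c_i$ is connected, since otherwise $q(c_i)\ge2$ and we could erase all its components but one.

Suppose $w$ does not spiral upward at $i$, but has a repeat there. The second alternative in Lemma~\ref{lem:cut}(2) would mean that $w$ spirals upward. So the first holds, and replacing $c_i$ by $c'$ gives a shorter positive certificate. This is a contradiction.

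Now suppose $w$ spirals upward at $i$. Fix a repeat $\rho$ on an upward ladderpole of $T_i$, and let $A$ be the set that Lemma~\ref{lem:cut} associates with $\rho$. It consists of one letter on each branch of that ladderpole. Let $\rho'$ be any repeat on $T_i$.

If $\rho'$ were on a downward ladderpole, Lemma~\ref{lem:cut} would let us erase one turn around that ladderpole, keeping $q(c_i)=1$. The letters of $\rho$ lie on branches incident to an upward ladderpole, so $\rho$ would survive. We would get a shorter positive certificate. Hence $\rho'$ is on an upward ladderpole.

If no letter of $\rho'$ were in $A$, we could erase $A$, keeping both $q(c_i)=1$ and the repeat $\rho'$. Again we would get a shorter positive certificate. So every repeat on $T_i$ involves a letter of $A$.

Each letter lies on two arcs, and each arc lies in at most two repeats. Thus $T_i$ has at most $4|A|$ repeats. Since $L$ has $6n$ branches, there are at most $24n$ repeats in all.

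For negative solutions, exchange the roles of $c'$ and $c''$.
\end{proof}

\section{From words to integers}\label{sec:integers}

A word in $+$ and $-$ is \emph{alternating} if no two consecutive entries are equal.

\begin{lem}\label{lem:periodic}
If all three projections of a word in the corners of a face are alternating, then the word is a prefix of $abcabc\cdots$ for some ordering $a,b,c$ of the corners.
\end{lem}

\begin{proof}
A subword $aa$ or $aba$ would project to two consecutive equal signs on the side between $a$ and $c$. So letters at distance one or two are distinct, and each letter from the third on is determined by the two before it.
\end{proof}

A \emph{block} on a face is an expression $u$ or $(abc)^xu$. Here $a,b,c$ is an ordering of the corners, $u$ is a proper prefix of $abc$, possibly empty, and $x$ is an unknown positive integer belonging to that block alone. A \emph{template} consists of the following data.
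\begin{enumerate}
\item For each face, a sequence of blocks, with at most $50n$ blocks in all. Reading a fan from bottom to top then also gives a sequence of blocks.
\item For each edge, a division of the sequences of its left and right fans into the same number of consecutive \emph{groups}. The $j$th left group is paired with the $j$th right group, and there are at most $25n$ pairs in all.
\end{enumerate}
We require that, when all unknowns equal $1$, paired groups project to alternating words which are either both empty or begin with the same sign. There are $2^{O(n)}$ templates, and whether given data form a template can be checked in polynomial time.

The \emph{equations} of a template say that paired groups have projections of equal length. Each projection of $(abc)^x$ is $(+-)^x$ or $(-+)^x$, so these equations are linear. The coefficients of the unknowns have absolute value at most $6$, and the constant terms are $O(n)$.

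\begin{lem}\label{lem:template}
Every solution $x$ of the equations of a template in positive integers gives a word solution $w(x)$. The set of switches at which $w(x)$ has a repeat depends only on the template. Every word solution with at most $24n$ repeats arises in this way.
\end{lem}

\begin{proof}
Changing an exponent $x\ge1$ in $(+-)^x$ or $(-+)^x$ does not affect whether the surrounding word alternates, nor its first and last signs. So for every $x$, paired groups project to alternating words which are both empty or have the same first sign. If their lengths agree, they are equal. Repeats occur only where one nonempty projected group ends with the sign that begins the next, and this does not depend on $x$.

Conversely, let $w$ have $R\le24n$ repeats. For each repeat and each of the two fans, consider the two letters of the repeat in that fan. If they come from the same side of a face $t$, cut $w_t$ somewhere between them. This divides the words $w_t$ into at most $2n+2R\le50n$ pieces. All three projections of each piece are alternating, so by Lemma~\ref{lem:periodic} each piece is a block with a value assigned to its unknown, if it has one.

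Group the pieces in each fan according to the maximal alternating subwords of $W_e$, using a single group when $W_e$ is empty. There are at most $n+R\le25n$ pairs of groups. By the first paragraph, setting the unknowns equal to $1$ preserves alternation and first signs, so we have a template.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For a template, let $p_i(x)$ and $q_i(x)$ be the coordinates of the class of $c_i(w(x))$. They are linear in the letter counts, hence affine in $x$, with coefficients of size $O(n)$. Let $I^+$ be the set of cusps where the template has a repeat on an upward ladderpole, and define $I^-$ using downward ladderpoles.

If $x$ solves the equations and \eqref{eq:program}, then $w(x)$ is a positive certificate. By Proposition~\ref{prop:normal} there is a positive solution.

Conversely, if there is a positive solution, take a certificate as in Proposition~\ref{prop:normal}(3) and write it as $w(x)$ by Lemma~\ref{lem:template}. It spirals upward exactly at the cusps in $I^+$, so $x$ satisfies \eqref{eq:program}.

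The negative case is the same, and the last assertion follows from Theorem~\ref{thm:zung}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
After clearing the denominators of the $\mu_i$, each program in Theorem~\ref{thm:A} is a system of integer linear inequalities of size polynomial in the input. If such a system has an integer solution, then it has one whose binary size is polynomial in that of the system \cite{Pa}. So two templates, together with such a solution for each, form a witness that can be checked in polynomial time.

Integer feasibility in $d$ unknowns can be decided in time $d^{O(d)}$ times a polynomial in the size of the system \cite{Ka}. Here $d\le50n$ and there are $2^{O(n)}$ templates, which gives the deterministic bound.
\end{proof}

\begin{rmk}
When there are no repeats, one block per face and one pair of groups per edge suffice. The equations are then the branch equations of $\tau^{(2)}$ with an inhomogeneous term. In this case two solutions of the same template differ by a relative 2-cycle.
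\end{rmk}

\section{Extremal slopes}\label{sec:extremal}

We first determine when the slopes on a cusp are bounded. The obstruction in the following proof is Zung's \cite[Section 5]{Z}.

\begin{lem}\label{lem:unbounded}
The set $\cS$ is nonempty. Its $i$th coordinate is unbounded above if and only if some upward ladderpole of $T_i$ contains at most one end of each edge. The same holds for unboundedness below and downward ladderpoles.
\end{lem}

\begin{proof}
Say that an end of $e$ is \emph{open} for $f$ if some orbit both arrives and leaves along the ladderpole there. By (L2) and (L3), one end of $e$ is open exactly when $f_e$ sends a point of $[0,1)$ into $[m_e-1,m_e)$. The other is open exactly when $f_e$ sends a point of $[n_e-1,n_e)$ into $[0,1)$. Since $n_e,m_e\ge2$ and $f_e$ is increasing, the two ends are never both open.

If $f_e(1)=1$, neither end is open. Making this choice at every edge gives finite slopes, so $\cS$ is nonempty.

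Suppose that every upward ladderpole of $T_i$ contains both ends of some edge. Then each of them has a switch that is not open, so no orbit stays on one for more than a full turn. Consider a periodic orbit $c$ with $q(c)\ge1$. Deleting its full turns around downward ladderpoles can only increase $p(c)$, and leaves a cycle with at most $Cq(c)$ branches, where $C$ depends only on $\tau$. So $\slope(c)\le2C$. By Lemma~\ref{lem:close}, the $i$th coordinate is bounded above on $\cS$.

Conversely, let $\ell$ be an upward ladderpole containing at most one end of each edge. For an edge $e$ with an end on $\ell$, name the fans so that this end is $e^+$, and choose $f_e$ with
\[
f_e(x)=m_e-1+x-\varepsilon\qquad(\varepsilon\le x\le1).
\]
For all other edges take $f_e(1)=1$. The switches of $\ell$ are then the only open ones. An orbit that arrives at $\ell$ along a rung enters $\ell$ at height at least $1-\varepsilon$. It loses height $\varepsilon$ at each subsequent switch, and leaves once its height is less than $\varepsilon$. So all slopes are finite. Each passage along $\ell$ uses at least $1/\varepsilon-2$ branches, while each passage along any other ladderpole uses at most one. Hence the slope on $T_i$ tends to $+\infty$ as $\varepsilon\to0$.

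The downward case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix $\mu_2,\dots,\mu_k$. A positive solution exists if and only if $\mu_1<b$, where $b$ is the supremum of $s_1$ over all $s\in\cS$ with $s_i>\mu_i$ for $i\ge2$. Similarly, a negative solution exists if and only if $\mu_1>a$ for some $a$. By Theorem~\ref{thm:zung}, it remains to compute $a$ and $b$. We treat $b$.

For each template, impose its equations and all the conditions in \eqref{eq:program} except $p_1>\mu_1q_1$. Discard the template if this system is infeasible. If a remaining template has $1\in I^+$, then $b=+\infty$. Otherwise, by Theorem~\ref{thm:A}, $b$ is the supremum of $p_1(x)/q_1(x)$ over the solutions of the remaining systems, and $b=-\infty$ if there are none.

The nonnegative integer solutions of a system of integer linear inequalities form a computable finite union of sets $v+\N h_1+\dots+\N h_r$ \cite{GS}. Let $\bar p,\bar q$ be the linear parts of $p_1,q_1$. Since $q_1\ge1$ on such a set, each $\bar q(h_j)\ge0$. If $\bar q(h_j)=0<\bar p(h_j)$ for some $j$, the supremum over the set is $+\infty$. Otherwise it is the largest of the rational numbers $p_1(v)/q_1(v)$ and $\bar p(h_j)/\bar q(h_j)$ with $\bar q(h_j)>0$. This computes $b$.

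When there is one cusp, $a=\inf\cS$ and $b=\sup\cS$, so the last assertions follow from Lemma~\ref{lem:unbounded}.
\end{proof}

A relative 2-cycle $y$ is a system of weights on the faces that has the same total on the two fans of each edge. The class $\partial_iy$ is obtained by giving each corner on $T_i$ the weight of its face.

\begin{lem}\label{lem:mw}
If $w$ is a word solution without repeats, then $\big|\sum_ic_i\cdot\partial_iy\big|\le\frac32\|y\|$ for every relative 2-cycle $y$.
\end{lem}

\begin{proof}
Thicken the branches of $L$ to bands and the switches to rectangles. Represent $\partial_iy$ by a cycle that runs along the bottom of each band, below all the letters. It meets $c_i$ only in the rectangles. In a rectangle, the intersection number of $c_i$ with a path is the change, along the path, in the number of arcs lying below it.

For a side $\sigma$ in a fan of $e$, let $y_\sigma$ be the weight of its face. Let $N^\pm(\sigma)$ be the number of signs $\pm$ contributed to $W_e$ by the sides below $\sigma$ in that fan. The rectangle at $e^+$ contributes $\sum_{\rm right}y_\sigma N^+(\sigma)-\sum_{\rm left}y_\sigma N^+(\sigma)$. The rectangle at $e^-$ contributes the corresponding expression in $N^-$, with left and right exchanged. Writing $D=N^+-N^-$, we get
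\[
\sum_ic_i\cdot\partial_iy=\sum_e\Big(\sum_{\sigma\ \rm right}y_\sigma D(\sigma)-\sum_{\sigma\ \rm left}y_\sigma D(\sigma)\Big).
\]
Since $W_e$ is alternating, the values of $D$ on the two fans of $e$ all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. Since $y$ is a cycle, we may subtract from $D$ a constant depending on $e$. So we may take $D=\pm\frac12$ on every side. Each face has three sides, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $s$ be rational and maximal in $\cS$. By Lemma~\ref{lem:untie}, there is a word solution whose curves are connected and have classes $\beta_i$. Suppose it has a repeat on $T_i$. By Lemma~\ref{lem:cut}, we can replace $c_i$ either by a curve $c'$ of larger finite slope or by $c_i+\delta_i$, leaving the other curves alone. By Lemma~\ref{lem:realize}, this contradicts maximality. So there are no repeats, and Lemma~\ref{lem:mw} applies. Minimal points are treated in the same way.

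Now suppose there is one cusp and $b=\sup\cS$ is finite. No word solution spirals upward, since it would be a positive certificate for every $\mu$. By Proposition~\ref{prop:normal}(3), $b$ is the supremum of the slopes of word solutions that have $q\ge1$ and no repeats.

The boundaries of relative 2-cycles span a line in $H_1(T_1;\R)$. Choose an integral cycle $y_0$ with $\partial y_0=q_0\nu_1+p_0\delta_1\neq0$. By Lemma~\ref{lem:mw}, the word solutions under consideration satisfy $|qp_0-pq_0|\le\frac32\|y_0\|$. If $q_0=0$, then $q$ is bounded, and their slopes have no finite accumulation point. If $q_0\ne0$, their slopes can accumulate only at $p_0/q_0$.

So either $b$ is attained, and the first part applies, or $b=p_0/q_0$, and the left side of the inequality vanishes for every $y$. The endpoint $a$ is treated in the same way.
\end{proof}

\section{Questions}\label{sec:questions}

\begin{question}
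Is the existence of a transverse foliation also in co-\textup{NP}? Is it \textup{NP}-hard?
\end{question}

\begin{question}
Can $\frac32$ be replaced by $\frac12$ in Theorem~\ref{thm:D}?
\end{question}

For a carried surface $S$, this would give the classical Milnor--Wood bound $|\chi(S)|$. It would also show that the undetermined endpoint for $10_{145}$ is $3$. Our proof loses the factor of three only at faces with empty words. Indeed, if $w_t$ is nonempty, the terms in the proof of Lemma~\ref{lem:mw} from the entrance and exit sides of its first letter cancel.

\begin{question}
Is there an analogue of Theorem~\ref{thm:A} for transverse contact structures, or for almost transverse foliations?
\end{question}

Zung showed that a positive solution produces a positive contact structure transverse to $\varphi$, and asked for the converse \cite{Z}. We do not settle this. If the converse holds, then the programs \eqref{eq:program} also decide the existence of such a contact structure.

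\end{document}
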